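# A short proof of the prime number theorem along a subsequence for Kochergin flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanigowski proved that, for a dense $G_\delta$ set of rotation numbers, prime averages and time averages of a Kochergin flow on $\mathbb T^2$ agree asymptotically along a set of times of upper density one. We give a short proof that uses only the prime number theorem, Vaughan's identity and van der Corput's second derivative test. The proof is uniform in the starting point and applies to an explicit set of rotation numbers containing all Liouville numbers.

## 1. Introduction

Throughout, $p$ denotes a prime, $e(t)=e^{2\pi it}$, $\{t\}$ is the fractional part of $t$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$.

### The flows

A *Kochergin flow* is a smooth flow $(T_t)$ on $\mathbb T^2$ that preserves a normalized area $\mu$ and has one fixed point $x_0$, a stopping point of power type. Such flows are mixing [Ko]. We use their standard description ([Ko], [K, §2.4]).

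There is a smooth closed transversal $\Sigma$, identified with $\mathbb T=\mathbb R/\mathbb Z$, that meets every orbit except $\{x_0\}$. The point $0\in\Sigma$ flows into $x_0$ without returning to $\Sigma$. Every other $y\in\Sigma$ first returns at $y+\alpha$, after a time $f(y)>0$. Here $\alpha$ is irrational, $f\in C^2(\mathbb T\setminus\{0\})$, and for some $\gamma\in(-1,0)$ and $A_\pm>0$,
$$
f^{(l)}(y)\sim f_0^{(l)}(y)\quad(y\to0,\ l=0,1,2),\qquad f_0(y)=A_\pm|y|^\gamma\ \text{ for }\pm y>0. \tag{1}
$$
By l'Hôpital's rule, this is the hypothesis on $f$ in [K]. Put $m=\int_{\mathbb T}f$. In the coordinates $T_sy$ with $0\le s<f(y)$, we have $d\mu=m^{-1}dy\,ds$.

### The theorem

Let $\mathcal D$ be the set of irrational $\alpha$ such that $\|q\alpha\|<q^{-100}$ for infinitely many $q\in\mathbb N$. It is a $G_\delta$ set, and it is dense because it contains every Liouville number.

**Theorem A.** *For every Kochergin flow with $\alpha\in\mathcal D$ there is a set $\mathcal N\subset\mathbb N$ of upper density one such that the following hold as $N\to\infty$ in $\mathcal N$.*

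*(a) For every $\psi\in C(\mathbb T^2)$,*
$$
\sup_{x\in\mathbb T^2}\ \max_{z=\pm1}\ \Big|\sum_{p<N}\psi(T_{zp}x)\log p-\int_0^N\psi(T_{zt}x)\,dt\Big|=o(N).
$$

*(b) For every $x\ne x_0$ there are signs $z_N$ such that, for every $\psi\in C(\mathbb T^2)$,*
$$
\frac1N\sum_{p<N}\psi(T_{z_Np}x)\log p\longrightarrow\int\psi\,d\mu .
$$
*In particular, at least one of the sets $\{T_px\}_p$ and $\{T_{-p}x\}_p$ is dense.*

### Previous work

Part (a), for each fixed $x\ne x_0$ and a smaller dense $G_\delta$ set, is the main theorem of Kanigowski [K, Theorem 1.1]. Part (b) corresponds to [K, Corollary 1.2]. His set of rotation numbers is defined by a non-explicit growth condition on the continued fraction denominators, which includes $q_{n+1}\ge e^{q_n}$ infinitely often.

His proof approximates return times by quadratic polynomials on intervals of length slightly less than $N^{2/3}$. It therefore needs the estimate of Kanigowski, Lemańczyk and Radziwiłł [KLR] for polynomial phases over primes in such intervals, which goes beyond the range of Matomäki and Shao [MS]. It also uses the prime number theorem in short intervals.

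I know of no other proof. Benda [B] gave a simpler argument for dense prime orbits of certain flows without fixed points. Those flows are not mixing. They are the subject of a separate result, [K, Theorem 1.3], which is not treated here.

### What is new

The main contribution is the proof. We make no polynomial approximation and use nothing about primes in short intervals or in progressions. No result of [K] or [KLR] is used.

Instead, we interpolate every $q$-th return time by one function $\tau$, on a time interval of length comparable to $N$. We detect the primes near these return times with the phases $e(k\tau^{-1}(p))$, following the classical idea of Piatetski-Shapiro [PS]. Textbook estimates apply as long as $t^2(\tau^{-1})''(t)$ and its derivative are not too small. After rescaling, this function converges to a nonconstant analytic function, so the condition fails only near finitely many points.

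The explicit set $\mathcal D$ and the uniformity in $x$ require no extra work. From [K] we keep three ideas: the time scale $N\approx q_{n+1}$, the separate treatment of close approaches to $x_0$, and the choice of a time direction in (b).

### A more precise statement

Fix $\alpha\in\mathcal D$. Call $q$ *good* if $|q\alpha-a|<q^{-100}$ for some $a$ coprime to $q$. Cancelling common factors shows that there are infinitely many good $q$. For good $q$ put
$$
Q=\|q\alpha\|^{-1}>q^{100}.
$$
All $o(\cdot)$ terms below refer to $q\to\infty$ through good values.

We treat sums and integrals together. Let $\nu$ be **either** Lebesgue measure on $\mathbb R$ **or** the measure that gives mass $\log p$ to each prime $p$. By the prime number theorem, in both cases
$$
\nu(J)=|J|+o(Q)\qquad\text{uniformly over intervals }J\subset[0,Q]. \tag{2}
$$

The *crossing times* of $x$ are the times $t$ with $T_tx\in\Sigma$. They cut $[0,N]$ into intervals, which we call *gaps*. Let $L$ be the total length of the gaps longer than $Q/\log Q$.

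**Theorem B.** *Let $\psi\in C(\mathbb T^2)$. For both choices of $\nu$, uniformly in $x\in\mathbb T^2$ and $0\le N\le Q$,*
$$
\int_{[0,N)}\psi(T_tx)\,d\nu(t)=(N-L)\int\psi\,d\mu+L\,\psi(x_0)+o(Q).
$$

Replacing the coordinate $y$ by $-y$ preserves the form of (1) and changes the sign of $\alpha$. So we may assume
$$
\alpha=\frac aq+\frac1{qQ},\qquad \gcd(a,q)=1. \tag{3}
$$

## 2. An exponential sum

We use two textbook facts.

**Van der Corput's test** [T, Theorem 5.9 and Lemma 4.4]. If $\theta$ is real and $|\theta''|\asymp\lambda$ on an interval $J$ of length at most $X$, where $X\ge1$, then
$$
\sum_{n\in J}e(\theta(n))\ll X\lambda^{1/2}+\lambda^{-1/2},\qquad \int_Je(\theta(t))\,dt\ll\lambda^{-1/2}.
$$

**Vaughan's identity** [IK, Proposition 13.4]. On the integers greater than $U$,
$$
\Lambda=\mu_{\le U}*\log\;-\;(\mu_{\le U}*\Lambda_{\le U})*1\;+\;\mu_{>U}*(\Lambda_{>U}*1).
$$
In this section only, $\mu$ is the Möbius function, and subscripts restrict the support. Both functions in parentheses are bounded in absolute value by $\Lambda*1=\log$.

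The next lemma is a standard application of these facts.

**Lemma 1.** *Let $J\subset[1,Q]$ be an interval, let $\varphi\in C^3(J)$ be real, and put $h(t)=t^2\varphi''(t)$. Suppose that, for some $\Delta\in[Q^{-1/50},Q^{1/50}]$,*
$$
t\asymp Q,\qquad |h(t)|\asymp\Delta Q,\qquad |h'(t)|\asymp\Delta\qquad(t\in J).
$$
*Then $\int_Je(\varphi)\,d\nu\ll Q^{39/40}$, with a constant depending only on those in the hypothesis.*

*Proof.* We have $|\varphi''|\asymp\Delta/Q$, so the Lebesgue integral is $O(Q^{0.51})$. For the primes it suffices to bound $\sum_{n\in J}\Lambda(n)e(\varphi(n))$, since proper prime powers contribute $O(Q^{1/2}\log Q)$. Apply Vaughan's identity with $U=Q^{1/5}$.

For $d\le U^2$ and any interval $J'\subset J$, the test with $X=Q/d$ and $\lambda=d^2\Delta/Q$ gives
$$
\sum_{n:\ dn\in J'}e(\varphi(dn))\ll(Q\Delta)^{1/2}+(Q/\Delta)^{1/2}\ll Q^{0.51}.
$$
By partial summation, the first two terms of the identity therefore contribute $O(Q^{0.91}\log Q)$.

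The third term contributes $O(\log Q)$ sums of the form
$$
\sum_{M<d\le2M}\mu(d)\sum_{\substack{U<n\le Q/M\\ dn\in J}}b_n\,e(\varphi(dn)),\qquad U\le M\le Q/U,\quad |b_n|\le\log Q.
$$
Split the range of $n$ into $O(Q/(MB))$ blocks of at most $B=\lfloor Q^{0.06}\rfloor$ consecutive integers. By Cauchy–Schwarz, the contribution $S$ of one block satisfies
$$
|S|^2\ll M\log^2Q\sum_{n,n'}\Big|\sum_de\big(\varphi(dn)-\varphi(dn')\big)\Big|.
$$
Here $n,n'$ lie in the block, and $d$ runs over the subinterval of $(M,2M]$ on which $dn,dn'\in J$.

The second derivative in $d$ of the phase is $(h(dn)-h(dn'))/d^2$. By the mean value theorem it has size $\asymp\Delta|n-n'|/M$. For $n\ne n'$ the inner sum is therefore
$$
\ll(M\Delta B)^{1/2}+(M/\Delta)^{1/2}\ll M^{1/2}Q^{0.04}\le M/B.
$$
For $n=n'$ it is $O(M)$. Hence $S\ll MB^{1/2}\log Q$. The third term thus contributes $O(QB^{-1/2}\log^2Q)=O(Q^{0.97}\log^2Q)$. ∎

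## 3. The time taken by $q$ returns

Fix $0<\delta<1/4$. In this section and the next, constants may depend on $\delta$. Put
$$
F(y)=\sum_{0\le i<q}f(y+i\alpha),
$$
$$
W(u)=\sum_{j\in\mathbb Z}f_0'(u+j)=\gamma A_+\sum_{j\ge0}(j+u)^{\gamma-1}-\gamma A_-\sum_{j\ge1}(j-u)^{\gamma-1}\qquad(0<u<1).
$$
The last two series converge locally uniformly in the strip $0<\operatorname{Re}u<1$, so $W$ is analytic. It tends to $-\infty$ at $0$ and to $+\infty$ at $1$.

**Lemma 2.** *Uniformly in $y$ with $u=\{qy\}\in[\delta/2,1-\delta/2]$,*
$$
F(y)=q\,(m+o(1)),\qquad F'(y)=q^{1-\gamma}(W(u)+o(1)),\qquad F''(y)=q^{2-\gamma}(W'(u)+o(1)).
$$

*Proof.* By (3), the points $y+i\alpha$ with $0\le i<q$ are, modulo $1$, the points
$$
w_j=\frac{u+j+\theta_j}{q},\qquad -q/2\le j<q/2,\quad 0\le\theta_j\le q/Q.
$$
By (1), for $l=0,1,2$ we have $q^{\gamma-l}f^{(l)}(w_j)\ll(1+|j|)^{\gamma-l}$. For each fixed $j$, the same quantity equals $f_0^{(l)}(u+j)+o(1)$, uniformly in $u$. For $l=1,2$ the bound is summable in $j$, which gives the last two formulas.

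Finally, $F(y)/q$ is a Riemann sum for $m$. The terms with $|j|\le\varepsilon q$ contribute $O(\varepsilon^{1+\gamma})+o(1)$ by the bound for $l=0$, and $f$ is uniformly continuous away from $0$. This gives the first formula. ∎

## 4. Regular parts of an orbit

Theorem B is linear in $\psi$. By (2), it holds for constants and is preserved under uniform limits. So we may assume that **$\psi$ is smooth and vanishes near $x_0$**.

The map $(y,s)\mapsto T_sy$ is a local diffeomorphism from $\Sigma\times\mathbb R$ onto $\mathbb T^2\setminus\{x_0\}$. Split $\psi$ by a finite partition of unity and lift each piece by a local inverse of this map. The sum of the lifts is a smooth function $g$, supported in $\Sigma\times[-R,R]$ for some $R$, such that $\psi(x)=\sum_{(y,s):\,T_sy=x}g(y,s)$. Hence
$$
\psi(T_tx)=\sum_ig(y_i,t-t_i),\qquad \int\psi\,d\mu=\frac1m\iint g(y,s)\,dy\,ds. \tag{4}
$$
Here the $t_i$ are all the crossing times of $x$ in increasing order, and $y_i=T_{t_i}x$. They satisfy
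$$
y_{i+1}=y_i+\alpha,\qquad qy_{i+1}\equiv qy_i+1/Q\pmod 1,\qquad t_{i+1}-t_i=f(y_i)\ge\min f>0.
$$
Call the $i$-th crossing *regular* if $\|qy_i\|\ge\delta$, and *singular* otherwise.

**Lemma 3.** *Let $t_0<\dots<t_\ell$ be consecutive crossing times of $x$ in $[0,Q]$, all regular, and let $I=[t_0,t_\ell]$. Then, uniformly in $x$ and $I$,*
$$
\int_I\psi(T_tx)\,d\nu(t)=|I|\int\psi\,d\mu+o(Q).
$$

*Proof.* Put $u_0=\{qy_0\}$. Then $\ell\ll Q$, and $\{qy_i\}=u_0+i/Q\in[\delta,1-\delta]$ for $0\le i\le\ell$. For large $q$, none of the points $y_0+i\alpha$ with $-q\le i\le\ell+2q$ is $0$. So the crossings with these indices exist too.

To prove uniformity, it suffices to show that any sequence of choices of $(q,x,I)$ with $q\to\infty$ has a subsequence along which the estimate holds. We may therefore assume that the bounded quantity $u_0-t_0/(mQ)$ converges, say to $b$.

**Step 1: interpolating the crossing times.** Let $V=[-1,\lfloor\ell/q\rfloor+1]$. For integers $0\le r<q$ and real $v\in V$, put
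$$
\xi_r(v)=y_r+\frac{v-1/2}{Q},\qquad \tau_r(v)=t_r+\int_0^vF(\xi_r(w))\,dw.
$$
All estimates below are uniform in $r$. The number
$$
\{q\xi_r(v)\}=u_0+qv/Q+O(q/Q) \tag{5}
$$
lies within $o(1)$ of $[\delta,1-\delta]$, so Lemma 2 applies at $\xi_r(v)$. In particular, $\tau_r'=(1+o(1))mq$.

By (3), $t_{r+(j+1)q}-t_{r+jq}=F(y_r+j/Q)=F(\xi_r(j+\tfrac12))$. This is the midpoint rule approximation to $\tau_r(j+1)-\tau_r(j)$. Its error is $O(q^3/Q^2)$, because $F''\ll q^3$. Summing $O(Q/q)$ such errors gives
$$
\tau_r(j)=t_{r+jq}+o(1)\qquad(j\in V\cap\mathbb Z). \tag{6}
$$
At the two endpoints of $V$, the index $r+jq$ is at most $-1$ and at least $\ell+1$, respectively. So $\tau_r(V)\supset I$, and $\phi_r=\tau_r^{-1}$ is a $C^3$ function on $I$.

**Step 2: Fourier expansion.** Let $t\in I$. Every index that contributes to the sum in (4) has the form $r+jq$ with $0\le r<q$ and $j\in V\cap\mathbb Z$. For all such $r$ and $j$, (6) gives
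$$
t-t_{r+jq}=(1+o(1))\,mq\,(\phi_r(t)-j)+o(1),\qquad\text{and also}\qquad y_{r+jq}=y_r+O(1/q).
$$
Hence $g(y_{r+jq},t-t_{r+jq})$ and $g(y_r,mq(\phi_r(t)-j))$ differ by $o(1)$. Both vanish unless $|t-t_{r+jq}|\le R+1$, which happens for only $O(1)$ pairs $(r,j)$. The second expression also vanishes for integers $j\notin V$, since then $|\phi_r(t)-j|\ge1$. Therefore
$$
\psi(T_tx)=\sum_{0\le r<q}G_r(\phi_r(t))+o(1),\qquad G_r(v)=\sum_{j\in\mathbb Z}g\big(y_r,mq(v-j)\big).
$$

The function $G_r$ is smooth and $1$-periodic, with Fourier coefficients
$$
c_{r,k}=\frac1{mq}\int g(y_r,s)\,e\Big(-\frac{ks}{mq}\Big)\,ds.
$$
Two integrations by parts give $c_{r,k}\ll q/k^2$ for $k\ne0$. By (3) and (4), $\sum_rc_{r,0}$ is a Riemann sum tending to $\int\psi\,d\mu$. So, uniformly for $t\in I$,
$$
\psi(T_tx)=\int\psi\,d\mu+\sum_{0\le r<q}\ \sum_{0<|k|\le q^3}c_{r,k}\,e(k\phi_r(t))+o(1). \tag{7}
$$
The absolute values of the coefficients in the double sum add up to $O(q^2)$.

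**Step 3: applying Lemma 1.** Differentiating $\phi_r'=1/F(\xi_r(\phi_r))$ gives
$$
\phi_r''=-\frac{F'}{QF^3},\qquad \phi_r'''=-\frac{F''-3(F')^2/F}{Q^2F^4},
$$
where $F,F',F''$ are evaluated at $\xi_r(\phi_r(t))$. Since $\gamma>-1$, we have $(F')^2/F\ll q^{1-2\gamma}=o(q^{2-\gamma})$.

Write $s=t/Q\in[0,1]$. We have $\phi_r(t_0)\in[-1,0]$ and $\phi_r'=(1+o(1))/(mq)$, so (5) gives
$$
\{q\xi_r(\phi_r(t))\}=u_0+\frac{t-t_0}{mQ}+o(1)=b+\frac sm+o(1).
$$
Put $h_r(t)=t^2\phi_r''(t)$ and $H(s)=-m^{-3}s^2\,W(b+s/m)$. Lemma 2 now yields, uniformly on $I$,
$$
h_r(t)=q^{-2-\gamma}Q\,\big(H(s)+o(1)\big),\qquad h_r'(t)=q^{-2-\gamma}\big(H'(s)+o(1)\big). \tag{8}
$$

On the interval $0<b+s/m<1$, the function $H$ is analytic and takes both signs, so it is nonconstant. Hence $HH'$ has finitely many zeros in the compact interval $\delta/2\le b+s/m\le1-\delta/2$. For large $q$, this interval contains $t/Q$ for all $t\in I$.

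Fix $\varepsilon>0$. Remove from $I$ all $t$ for which $t/Q$ is within $\varepsilon$ of $0$ or of one of these zeros. By (2), the removed set has $\nu$-measure $O(\varepsilon Q)+o(Q)$, where the implied constant does not depend on $\varepsilon$.

What remains is a union of $O(1)$ intervals $J$. By (8), on each of them every phase $k\phi_r$ in (7) satisfies the hypotheses of Lemma 1, with constants independent of $q,r,k$ and with
$$
\Delta=|k|\,q^{-2-\gamma}\in[q^{-2},q^2]\subset[Q^{-1/50},Q^{1/50}].
$$
So the integral over $J$ of the double sum in (7) is $O_\varepsilon(q^2Q^{39/40})=o(Q)$. Integrating (7) and using (2), we obtain
$$
\int_I\psi(T_tx)\,d\nu(t)=|I|\int\psi\,d\mu+O(\varepsilon Q)+o(Q).
$$
Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## 5. Proofs of the theorems

We need one spacing estimate:
$$
\|d\alpha\|\ge1/Q\qquad\text{for integers }0<d\le Q/2. \tag{9}
$$
Indeed, by (3), $\|d\alpha\|=d/(qQ)$ if $q\mid d$, and $\|d\alpha\|\ge1/(2q)$ otherwise.

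**Proof of Theorem B.** Take $\psi$ as in §4. Implied constants are now independent of $\delta$ unless indicated.

Group the crossings in $[0,N]$ into maximal runs of consecutive regular or consecutive singular crossings. There are $O(Q)$ crossings, and $qy_i$ advances by $1/Q$ at each one. So $qy_i$ goes round the circle $O(1)$ times, and there are $O(1)$ runs. The *span* of a run is the interval from its first to its last crossing time. Outside the spans, $[0,N]$ consists of $O(1)$ gaps.

In a singular run the indices differ by at most $2\delta Q$, so the points $y_i$ are $1/Q$-separated by (9). Set aside the point closest to $0$. The $j$-th closest of the others is at distance at least $j/(2Q)$ from $0$. Since $f(y)\ll\|y\|^\gamma$, the gaps in the span, with at most one exception, have total length
$$
\ll\sum_{1\le j\le2\delta Q}(j/Q)^\gamma\ll\delta^{1+\gamma}Q.
$$

Thus $[0,N]$ splits into $O(1)$ intervals of three kinds.

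1. *Spans of regular runs*, of total length $N_1$. By Lemma 3, they contribute $N_1\int\psi\,d\mu+o(Q)$ to the integral.
2. *Single gaps*, of total length $N_2$. By (4), $\psi(T_tx)$ vanishes on a gap except within distance $R$ of its endpoints. By (2), they contribute $o(Q)$.
3. *Intervals of total length $O(\delta^{1+\gamma}Q)$.* By (2), they contribute $O(\delta^{1+\gamma}Q)+o(Q)$.

At a regular crossing $\|y_i\|\ge\delta/q$. So the gaps inside regular spans have length $O_\delta(q)$ and do not count towards $L$. It follows that $N_2=L$ and $N_1=N-L$, up to errors $O(\delta^{1+\gamma}Q)+O(Q/\log Q)$. Therefore
$$
\int_{[0,N)}\psi(T_tx)\,d\nu(t)=(N-L)\int\psi\,d\mu+O(\delta^{1+\gamma}Q)+o(Q).
$$
Since $\psi(x_0)=0$ and $\delta$ is arbitrary, Theorem B follows. ∎

**Proof of Theorem A.** In the coordinate $y-\alpha$ on $\Sigma$, the reversed flow $(T_{-t})$ has rotation number $-\alpha$ and the same return time $f$. So Theorem B holds in both time directions, with the same good $q$.

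Let $(\psi_j)$ be a dense sequence in $C(\mathbb T^2)$. Choose values $Q_1<Q_2<\cdots$ of $Q$ such that, for $Q=Q_k$, the errors in Theorem B are at most $Q_k/k^2$ for $\psi_1,\dots,\psi_k$, both directions and both measures. Put $c=\min(1,\frac15\min f)$ and
$$
\mathcal N=\mathbb N\cap\bigcup_k\,[\,Q_k/k,\ cQ_k\,].
$$
This set has upper density one. For $N$ in the $k$-th interval, the errors just mentioned are at most $N/k$. Since $\nu([0,N))\ll N$, uniform approximation shows that the error in Theorem B is $o(N)$ along $\mathcal N$ for every continuous $\psi$, uniformly in $x$. The main term is the same for both choices of $\nu$. This proves (a).

For (b), it remains to show that, for large $Q$, there is a direction in which $L=0$ for all $N\le cQ$. Write $x=T_sy$ with $y\in\Sigma$. The successive return times of $y$ are $f(y+i\alpha)$, with $i=0,1,\dots$ forwards and $i=-1,-2,\dots$ backwards.

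By (9), at most one $i$ with $|i|\le Q/4$ has $\|y+i\alpha\|<1/(2Q)$. So in one of the two directions, the first $\lfloor Q/4\rfloor$ return times are all finite and $O(Q^{-\gamma})$. For large $Q$ their sum exceeds $cQ+|s|$. In that direction, every gap of $x$ in $[0,cQ]$ has length at most $|s|+O(Q^{-\gamma})<Q/\log Q$, so $L=0$.

Finally, one of the two signs occurs for infinitely many $N$, and $\mu$ has full support. This gives the density statement. ∎

**Remark.** A large good $q$ is a continued fraction denominator $q_n$, and then $q_{n+1}<Q<2q_{n+1}$. So $\mathcal N$ contains the integers in intervals $[q_{n_k+1}/\log k,\ cq_{n_k+1}]$, the form used in [K, Theorem 2.7].
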